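\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\Res{{\rm Res}}
\def\Mo{{\rm Mo}}

\newtheorem{defn}{Definition}
\newtheorem{notn}[defn]{Notation}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{An optimal degree bound for sums of squares on the strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every $f \in \Z[X,Y]$ which is non-negative on the strip $[-1,1]\times\R$ can be written as $\sigma_0+\sigma_1(1-X^2)$, with sums of squares $\sigma_0,\sigma_1$ of degree $2^{O(dm(\tau+d+m))}$. Here $d$ and $m$ bound the degrees of $f$ in $X$ and $Y$, and $\tau$ bounds its bit size. Nothing is assumed about the zeros of $f$ or its behavior at infinity. An example shows that degree $2^{\Omega(dm\tau)}$ can be necessary. The result comes from a bound for real coefficients, which is governed by the monodromy of the complex roots of $f$. We also deduce bounds on the torus, the square, the sphere and the disc.
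\end{abstract}

\section{Introduction}

Let $g_1,\dots,g_s \in \R[\bar X]=\R[X_1,\dots,X_n]$ and let $S\subset\R^n$ be the set where all of them are non-negative. The quadratic module $M(g_1,\dots,g_s)$ consists of the polynomials
$$
\sigma_0+\sigma_1g_1+\dots+\sigma_sg_s
$$
in which every $\sigma_j$ is a sum of squares. If products of the $g_j$ are also allowed as generators, one obtains the preordering $T(g_1,\dots,g_s)$. The module is called archimedean if it contains $N-\sum X_j^2$ for some $N>0$. In this case, by Putinar's Positivstellensatz (\cite{Put}), it contains every polynomial which is positive on $S$.

For positive polynomials on compact sets, the degree of these certificates is now well understood. The exponential bound of \cite{NS} was replaced by a polynomial one in \cite{BM}, and the optimal dependence on the minimum has been announced in \cite{Blo}. All these bounds tend to infinity as the minimum tends to zero. Huang (\cite{Hua}) gives a bound which allows zeros, provided that the second order sufficient optimality conditions hold at each of them.

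For cylinders $S\times\R$, representations with degree bounds were obtained by Powers (\cite{Pow}) in the preordering and by Escorcielo and Perrucci (\cite{EP1}) in the quadratic module. Both results require $f \in \R[\bar X, Y]$ to be positive and \emph{fully $m$-ic}, which means that its leading coefficient with respect to $Y$ has no zeros on $S$. When $\dim S\ge2$ some assumption is unavoidable, because there are non-negative polynomials outside the preordering (\cite[Proposition 6.1]{Sch00}). When $S$ is an interval with its natural description, Marshall (\cite{Mar}) discovered that both assumptions can be dropped.

\begin{theorem}[Marshall]\label{thm:Marshall}
Every $f\in\R[X,Y]$ which is non-negative on $[-1,1]\times\R$ is of the form $\sigma_0+\sigma_1(1-X^2)$ with $\sigma_0,\sigma_1\in\sum\R[X,Y]^2$.
\end{theorem}

Scheiderer and Wenzel (\cite{SW}) proved the analogous statement for the cylinder over a circle. Neither proof bounds the degrees. This problem was taken up in \cite{EP2}, where bounds are given when $\deg_Yf\le2$, and when $f$ is positive and does not vanish at infinity. A family of quartics on the half-strip is treated in \cite{ZOY}. We know of no previous bound in the general case. Our main theorem provides one.

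\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $d,m,\tau\ge1$ and let $f\in\Z[X,Y]$ be non-negative on $[-1,1]\times\R$, with $\deg_Xf\le d$, $\deg_Yf\le m$ and coefficients of absolute value at most $2^\tau$. Then
$$
f=\sigma_0+\sigma_1(1-X^2)
$$
with $\sigma_0,\sigma_1\in\sum\R[X,Y]^2$ of degree at most $m$ in $Y$ and
$$
\deg(\sigma_0),\ \deg(\sigma_1(1-X^2))\le 2^{\,c\,dm(\tau+d+m)}.
$$
\end{theorem}

The next example shows that degree $2^{c'dm\tau}$ can be necessary, with $c'>0$ absolute, whenever $d\ge18$, $m\ge6$ and $\tau$ exceeds an absolute constant. If in addition $\tau\ge d+m$, the worst-case degree in Marshall's theorem is therefore
$$
2^{\Theta(dm\tau)}.
$$
For smaller $\tau$ we do not know whether the term $d+m$ in the exponent is needed. Throughout, $\|f\|$ is the sum of the absolute values of the coefficients of $f$, and the constants in $O(\,\cdot\,)$ are absolute.

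\begin{example}\label{ex:lower}
The Motzkin form $\Mo(U,V,W)=U^4V^2+U^2V^4+W^6-3U^2V^2W^2$ is non-negative, and $\Mo(U,V,1)$ is not a sum of squares. For integers $a\ge3$, $b\ge1$ and $t\ge3$, take
$$
f=\Mo(2^tY-1,\ X-Y^b,\ X^a).
$$
Then $f\ge0$ on $\R^2$, $\deg_Xf=6a$, $\deg_Yf=4b+2$ and $\|f\|\le2^{4t+10}$. Suppose $f=\sum_jg_jp_j^2$ with $\deg p_j\le N$, where each $g_j$ is one of
$$
1,\quad 1-X^2,\quad 1-Y^2,\quad (1-X^2)(1-Y^2),\quad 1-X^2-Y^2.
$$
On $[-\frac12,\frac12]^2$ we have $g_j\ge\frac12$, so the vector $(p_j)_j$ has Euclidean norm at most $(2\|f\|)^{1/2}$. We apply Bernstein's inequality to its scalar products with unit vectors, and then Leibniz's rule. It follows that the partial derivatives of order $k$ of $P=(\sqrt{g_j}\,p_j)_j$ satisfy
\begin{equation}\label{eq:Bernstein}
|\partial^\alpha P|\le c_kN^k\|f\|^{1/2}\qquad\hbox{on }[-\tfrac14,\tfrac14]^2,
\end{equation}
where $c_k$ depends only on $k$.

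Put $\lambda=2^{-t}$ and $\varepsilon=\lambda^{ab}$, and substitute $X=\lambda^b+\varepsilon x$, $Y=\lambda+\lambda\varepsilon y$ with $(x,y)\in[-1,1]^2$. Since $b\lambda^b\le\lambda$ and $a\lambda^{a-1}\le2\lambda$, we get
$$
2^tY-1=\varepsilon y,\qquad X-Y^b=\varepsilon(x+O(\lambda)),\qquad X^a=\varepsilon(1+O(\lambda)).
$$
Hence $|\varepsilon^{-3}P|^2=\varepsilon^{-6}f=\Mo(y,x,1)+O(\lambda)$. By (\ref{eq:Bernstein}), $\varepsilon^{-3}P$ differs from its Taylor polynomial of order $3$ in $(x,y)$ by $O(\xi)$, where $\xi=N^4\|f\|^{1/2}\varepsilon$.

The sums of squares of cubics form a closed cone, so $\Mo(y,x,1)$ is at positive distance from it in the uniform norm on $[-1,1]^2$. Consequently $\lambda$ and $\xi$ cannot both be smaller than a certain absolute constant. For $t$ large this gives
$$
N\ge c''\,2^{t(ab-2)/4}\ge c''\,2^{abt/12}
$$
with $c''>0$ absolute. The lower bound stated above follows by taking $a=\lfloor d/6\rfloor$, $b=\lfloor(m-2)/4\rfloor$ and $t=\lfloor(\tau-10)/4\rfloor$.
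\end{example}

The use of rescaled non-negative polynomials to rule out uniform bounds goes back to \cite{Rez} and \cite{Sch05}. Inequalities for the derivatives of polynomials were used for lower bounds in \cite{Ste} and \cite{BS}.

Our proof also applies to the classical compact surfaces. For these the existence of representations is due to Scheiderer (\cite{Sch06}; see \cite{DKMV} for matrices), and no bound can depend on the degree alone (\cite{Sch05}).

\begin{corollary}\label{cor:compact}
There is an absolute constant $c$ such that the following statements hold with $N=2^{\,c\,d^2(\tau+d)}$, for every $f$ of degree at most $d$ with coefficients of absolute value at most $2^\tau$.
\begin{enumerate}
\item If $f\in\Z[\ii][Z^{\pm1},W^{\pm1}]$ is non-negative on the torus $|Z|=|W|=1$, then $f=\sum_j|K_j|^2$ on the torus, with $K_j\in\C[Z,W]$, $\deg_ZK_j\le N$ and $\deg_WK_j\le d$. Here the degree of $f$ is the largest absolute value of an exponent.
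\item If $f\in\Z[X,Y]$ is non-negative on $[-1,1]^2$, it has a representation of degree at most $N$ in $T(1-X^2,1-Y^2)$.
\item If $f\in\Z[X_1,X_2,X_3]$ is non-negative on the unit sphere, it agrees there with a sum of squares of degree at most $N$.
\item If $f\in\Z[X,Y]$ is non-negative on the unit disc, it has a representation of degree at most $N$ in $M(1-X^2-Y^2)$.
\end{enumerate}
\end{corollary}

By Example \ref{ex:lower}, for $\tau\ge d$ the exponent is optimal up to a constant factor on the square and on the disc.

The outline of the proof of Theorem \ref{thm:main} is Marshall's. One sets aside a small sum of squares, represents the rest of $f$ locally in $X$ with analytic functions, and lets the reserved part absorb the error of a polynomial approximation. To make this quantitative, we work on the cylinder over the circle and single out the parameter which controls the size of the local pieces.

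\begin{notn}
We regard $F\in\C[Z^{\pm1},Y]$ as a function $F(\theta,Y)$ by means of $Z=\e^{\ii\theta}$. We write $\deg_\theta F$ for the largest absolute value of an exponent of $Z$, and we put $F^*(\theta,y)=\overline{F(\bar\theta,\bar y)}$. We call $F$ non-negative if $F\ge0$ on $\R^2$; in this case $F=F^*$. If $m=\deg_YF\ge1$, we put
$$
\Delta=\Res_Y\Big(F,\frac{\partial F}{\partial Y}\Big)\in\C[Z^{\pm1}]
\qquad\hbox{and, if }\Delta\ne0,\qquad
\kappa=\frac{m^m\|F\|^{2m-1}}{\|\Delta\|}\ge1.
$$
\end{notn}

\begin{defn}\label{def:split}
Let $F$ be non-negative with $\Delta\neq0$. For an open disc $D\subset\C$ with real center, let
$$
\Gamma_D=\{(\theta,y)\in D\times\C\ |\ \Delta(\theta)\ne0,\ F(\theta,y)=0\}.
$$
A number $\delta\in(0,1]$ is a \emph{splitting radius} for $F$ if, for every such disc of radius $\delta$, no connected component of $\Gamma_D$ is invariant under $(\theta,y)\mapsto(\bar\theta,\bar y)$.
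\end{defn}

Thus no root of $F$ can be continued to its complex conjugate within one of these discs. A splitting radius always exists (Lemma \ref{lem:two}), and the condition $\Delta\ne0$ can be arranged by removing square factors (Lemma \ref{lem:reduce}).

\begin{proposition}\label{prop:main}
There is an absolute constant $c$ with the following property. Let $F\in\C[Z^{\pm1},Y]$ be non-negative, with $\deg_\theta F\le d$, $d\ge1$, $\deg_YF=m\ge2$ and $\Delta\ne0$. If $\delta$ is a splitting radius for $F$, then
$$
F=\sum_{0\le j\le m/2}H_jH_j^*
$$
with $H_j\in\C[Z,Y]$, $\deg_YH_j\le m/2$ and
$$
\deg_ZH_j\le\frac c\delta\Big(dm\log\frac2\delta+\log\kappa\Big).
$$
\end{proposition}

This proposition has no arithmetic hypothesis. The minimum of $F$ does not appear in it, and the size of the discriminant enters only through a logarithm. The exponent of $1/\delta$ is optimal (Remark \ref{rem:delta}).

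The second half of the proof bounds $\delta$ from below for integer coefficients. The usual root separation bound for $\Delta$ would lose a factor $m$ in the exponent of Theorem \ref{thm:main}. We avoid this loss by separating only those branch points which lie on the same local component of the curve $F=0$.

\section{Proof of the main result}

We begin with two classical tools. The first one is the matrix Fej\'er--Riesz theorem (see \cite{Ros}).

\begin{theorem}\label{thm:FR}
Let $W=\sum_{|\nu|\le N}W_\nu Z^\nu$ be a square matrix which is hermitian and positive semidefinite for $|Z|=1$. Then there is a square matrix $C$ of the same size, with entries in $\C[Z]$ of degree at most $N$, such that $W=\bar C^{\,t}C$ for $|Z|=1$.
\end{theorem}

The second one is the Mahler measure $\mu$ (see \cite[Section 1.6]{BG}).

\begin{remark}\label{rem:Mahler}
For $p=\gamma\prod_j(Y-y_j)$ we have $\mu(p)=|\gamma|\prod_j\max\{1,|y_j|\}$. In any number of variables, $\mu$ is multiplicative and $\mu(p)\le\|p\|\le2^k\mu(p)$, where $k$ is the sum of the partial degrees of $p$. If $p\ne0$ has coefficients in $\Z[\ii]$, then $\mu(p)\ge1$.
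\end{remark}

A component $\Gamma$ of $\Gamma_D$ is a finite covering of $D$ minus a finite set. Filling in the punctures, we obtain a connected Riemann surface $\widehat\Gamma$ with a proper holomorphic map $\theta:\widehat\Gamma\to D$ of degree at most $m$.

\begin{lemma}\label{lem:two}
Let $F$ be non-negative with $\Delta\ne0$. If a component $\Gamma$ of $\Gamma_D$ is invariant under conjugation, then $\theta:\widehat\Gamma\to D$ has at least two branch values. In particular, $\delta\in(0,1]$ is a splitting radius whenever distinct zeros of $\Delta(\theta)$ are at distance at least $2\delta$.
\end{lemma}

\begin{proof}{Proof:}
Conjugation extends to an antiholomorphic involution of $\widehat\Gamma$. Suppose that there is at most one branch value. By symmetry, the map is then unramified outside one real point $\theta_1\in D$. A connected finite covering of a punctured disc is a punctured disc, so $\widehat\Gamma$ has exactly one point over $\theta_1$, and this point is fixed. An antiholomorphic involution has no isolated fixed points, so it also fixes some $(\theta,y)\in\Gamma$. Then $\theta$ is real and $y$ is a simple real root of the non-negative polynomial $F(\theta,Y)$, which is impossible.
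\end{proof}

We can now prove Proposition \ref{prop:main}. The reserved term in Step 1 and the local factorizations in Step 2 have their counterparts in \cite{Mar} and \cite{SW}. The cutoff functions in Step 3 are standard (see \cite[Chapter 1]{Hor}). Smooth or analytic sums of squares were used to obtain other degree bounds in \cite{BR} and \cite{ZG}.

\begin{proof}{Proof of Proposition \ref{prop:main}:}
We may assume $\|F\|=1$. Since $F$ is non-negative, $m=2r$ is even. For a matrix $G=(G_{ab})_{0\le a,b\le r}$ we write
$$
\langle G\rangle=\sum_{a,b}G_{ab}Y^{a+b},\qquad Q=\langle I\rangle=1+Y^2+\dots+Y^{m}.
$$
We look for a positive semidefinite trigonometric matrix polynomial of controlled degree whose image under $\langle\,\cdot\,\rangle$ is $F$. Let $\Omega=\{\theta\in\C\ |\ |{\rm Im}\,\theta|<1\}$ and $U=\{\theta\in\Omega\ |\ \Delta(\theta)\ne0\}$.

\medskip\noindent\emph{Step 1: a perturbation which preserves the monodromy.}
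Let $R(\theta,s)$ be the resultant of $F(\theta,Y)-sQ$ and its derivative in $Y$, with formal degrees $m$ and $m-1$. For $\theta\in\Omega$ and $|s|\le1/(r+1)$, the polynomial $F(\theta,Y)-sQ\in\C[Y]$ has norm at most $2\e^d$. Bounding the Sylvester determinant by the product of the norms of its rows, we get
$$
|R(\theta,s)|\le B:=m^m(2\e^d)^{2m-1}.
$$
In particular $|\Delta|\le B$ on $\Omega$, and Schwarz's lemma gives $|R(\theta,s)-\Delta(\theta)|\le2B(r+1)|s|$. Put
$$
\lambda=\frac1{4(r+1)B^2},\qquad F_t=F-t\lambda\Delta^2Q\quad(0\le t\le1).
$$
Taking $s=t\lambda\Delta(\theta)^2$, we obtain $|R(\theta,s)-\Delta(\theta)|\le\frac12|\Delta(\theta)|$. So $F_t(\theta,Y)$ has degree $m$ and $m$ simple roots for every $(\theta,t)\in U\times[0,1]$.

Following the roots from $t=0$ to $t=1$ gives an isomorphism between the coverings of $U$ defined by $F$ and by $F_1$. It commutes with conjugation, since $F_t=F_t^*$. Moreover, for real $\theta\in U$ the leading coefficient of $F_t$ is positive at $t=0$ and never vanishes. Hence the leading coefficient $\ell(\theta)$ of $F_1$ is positive there.

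\medskip\noindent\emph{Step 2: local Gram matrices.}
Let $D$ be a disc of radius $\delta$ with real center. By Step 1, conjugation pairs off the components of $\{F_1=0\}$ over $D\cap U$. Choose one component in each pair, and let $h=\sum_{a\le r}h_a(\theta)Y^a$ be the monic polynomial with the chosen roots. Its coefficients are holomorphic on $D\cap U$, and $F_1=\ell hh^*$. The matrix
$$
G_D=(\ell\,h_ah_b^*)_{0\le a,b\le r}
$$
satisfies $\langle G_D\rangle=F_1$, and it is hermitian and positive semidefinite for real $\theta$. By Remark \ref{rem:Mahler}, its entries are bounded by
$$
2^m\mu(F_1(\theta,Y))\le A:=2^{m+1}\e^d.
$$
Therefore $G_D$ extends holomorphically to $D$, with the same properties.

\medskip\noindent\emph{Step 3: gluing.}
Put $L=8dm$, and let $k\ge L+2$ be an integer to be chosen later. Divide $[0,2\pi]$ into $J=\lceil4\pi/\delta\rceil$ equal intervals $I_j$. Let $D_j$ be the disc of radius $\delta$ centered at the midpoint $\theta_j$ of $I_j$. Let $\chi_j$ be the convolution of the indicator function of $I_j$ with $k$ copies of the uniform probability density on $[-\frac\delta{4k},\frac\delta{4k}]$.

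Then $\chi_j\ge0$ is supported in $|\theta-\theta_j|\le\delta/2$, and the $2\pi$-periodization of $\sum_j\chi_j$ is $1$. Also, $\chi_j^{(k-1)}$ is Lipschitz and $|\chi_j^{(l)}|\le(4k/\delta)^l$ for $l\le k$. By Cauchy's estimate, on the support of $\chi_j$ the entries of $G_{D_j}^{(l)}$ are bounded by $A(2k/\delta)^l$ for $l\le k$. So the entries of $(\chi_jG_{D_j})^{(k)}$ are bounded by $A(6k/\delta)^k$.

Let $G=\sum_{\nu\in\Z}G_\nu Z^\nu$ be the $2\pi$-periodization of $\sum_j\chi_jG_{D_j}$. It is positive semidefinite on the unit circle, and $\langle G\rangle=F_1$. We integrate by parts $k$ times and use $J\delta\le6\pi$. This shows that for $\nu\ne0$ the entries of $G_\nu$ are bounded by
\begin{equation}\label{eq:Fourier}
3A\Big(\frac{6k}{\delta|\nu|}\Big)^k.
\end{equation}

\medskip\noindent\emph{Step 4: truncation.}
The truncation error has to be dominated by $\lambda\Delta^2$, which may vanish on the circle. Let $w_1,\dots,w_n$ be the zeros of $\Delta^2$ in $\C\setminus\{0\}$, as a function of $Z$ and with multiplicity. Then $n\le L$. Put
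$$
u_l=w_l/|w_l|,\qquad P=\prod_{1\le l\le n}(Z-u_l).
$$
For $|z|=1$ we have $|z-u_l|\le2|z-w_l|/\max\{1,|w_l|\}$. This is the triangle inequality if $|w_l|\le1$, and the other case follows from $|z-w_l|=|w_l|\,|z-1/\bar w_l|$. Since $\|\Delta\|^2\le2^n\mu(\Delta)^2$, on the unit circle we have
\begin{equation}\label{eq:margin}
\lambda\Delta^2\ge\eta|P|,\qquad\hbox{where }\eta=\lambda4^{-L}\|\Delta\|^2.
\end{equation}
As $\|\Delta\|=m^m/\kappa$, we have $\log(1/\eta)=O(dm+\log\kappa)$.

For $\nu\in\Z$ write $Z^\nu=R_\nu+PQ_\nu$, with $R_\nu\in\C[Z]$ of degree less than $n$ and $Q_\nu\in\C[Z^{\pm1}]$. Then $Q_\nu(z)$ is the divided difference of $Z^\nu$ at $z,u_1,\dots,u_n$. For $\nu\ge0$, it is the complete symmetric polynomial of degree $\nu-n$ in these points. For $\nu<0$, it is the one of degree $|\nu|-1$ in their inverses, multiplied by $(-1)^n/(zu_1\cdots u_n)$. Counting monomials, for $|z|=1$ and $|\nu|\ge L$ we get
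\begin{equation}\label{eq:divided}
|Q_\nu(z)|\le\binom{|\nu|+L}{L}\le\Big(\frac{2\e|\nu|}{L}\Big)^L.
\end{equation}
This estimate does not depend on the distances between the points $u_l$.

Take $N=\lceil12k/\delta\rceil$ and define
$$
\widetilde G=\sum_{|\nu|\le N}G_\nu Z^\nu+\sum_{|\nu|>N}G_\nu R_\nu.
$$
By (\ref{eq:Fourier}) and (\ref{eq:divided}) the second sum converges uniformly on the circle, so $\widetilde G$ is a trigonometric matrix polynomial of degree at most $N$. Since $\deg_\theta F_1\le L\le N$, we have $\langle G_\nu\rangle=0$ for $|\nu|>N$. Thus $\langle\widetilde G\rangle=F_1$ exactly.

On the other hand, $G-\widetilde G=P\sum_{|\nu|>N}G_\nu Q_\nu$. Using $k-L\ge2$, we see that on the circle the entries of this difference are bounded by $E|P|$, with
$$
E=3A\,2^{-k}\Big(\frac{2\e N}L\Big)^L\sum_{|\nu|>N}\Big(\frac N{|\nu|}\Big)^{k-L}
\le6AN\,2^{-k}\Big(\frac{26\,\e\,k}{\delta L}\Big)^L.
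$$
From $(k/L)^L\le4^L\e^{k/4}$ we obtain $E\le2^{-k/2}(2/\delta)^{O(dm)}$. So we can choose
$$
k=O\Big(dm\log\frac2\delta+\log\kappa\Big)
$$
in such a way that $(r+1)E\le\eta$.

Let $W_0$ be the hermitian part of $\widetilde G$ on the circle. It also satisfies $\langle W_0\rangle=F_1$, because $F_1=F_1^*$. By (\ref{eq:margin}), the operator norm of $G-W_0$ is at most $(r+1)E|P|\le\lambda\Delta^2$. Therefore
$$
W=W_0+\lambda\Delta^2I
$$
is positive semidefinite on the circle, has degree at most $N$, and satisfies $\langle W\rangle=F$. We factor $W$ by Theorem \ref{thm:FR} and take as $H_j$ the entries of $C\cdot(1,Y,\dots,Y^r)^t$.
\end{proof}

We say that $\Phi\in\C[Z,Y]$ is \emph{reduced} if it is squarefree and has no non-constant factor in $\C[Z]$. The next lemma takes care of the condition $\Delta\ne0$.

\begin{lemma}\label{lem:reduce}
Let $F\neq0$ be non-negative with $\deg_\theta F\le d$. Then $F=KK^*F_0$, where $K\in\C[Z,Y]$ has $\deg_ZK\le d$, $F_0$ is non-negative with $\deg_\theta F_0\le d$, and $F_0$ is the product of a unit of $\C[Z^{\pm1},Y]$ and a reduced polynomial $\Phi$. If $F$ has coefficients in $\Z[\ii]$, then $\Phi$ can be chosen as a divisor of $Z^dF$ in $\Z[\ii][Z,Y]$.
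\end{lemma}

\begin{proof}{Proof:}
Write $Z^dF=q\Psi^2\Phi$, where $q\in\C[Z]$, $\Phi$ is reduced and $\Psi$ has no non-constant factor in $\C[Z]$. By Gauss's lemma this can be done over $\Z[\ii]$ if $F$ has its coefficients there.

Since $F=F^*$, unique factorization in $\C[Z^{\pm1},Y]$ shows that $q^*$ and $\Psi^*$ are associates of $q$ and $\Psi$. So $F/(\Psi\Psi^*)$ is a non-negative associate of $q\Phi$. A zero $z$ of $q$ on the unit circle has even order, because $\Phi(z,y)\ne0$ for some real $y$. The other non-zero roots of $q$ occur in pairs $w,1/\bar w$ with equal multiplicities. Thus $q$ is an associate of $bb^*$ for some $b\in\C[Z]$ with $b(0) \ne 0$, and we take $K=b\Psi$.
\end{proof}

We turn to the lower bound for the splitting radius. In the next two lemmas we assume that
\begin{equation}\label{eq:hyp}
\begin{gathered}
\Phi\in\Z[\ii][Z,Y]\hbox{ is reduced},\qquad\deg_Z\Phi\le2d,\qquad\deg_Y\Phi=m\ge2,\\
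\log\|\Phi\|\le T,\qquad T\ge d+m,\qquad d \ge 1.
\end{gathered}
\end{equation}
Then $\Phi$ and $\Phi_Y=\partial\Phi/\partial Y$ are coprime, so their set $\mathcal Z$ of common zeros in $\C^2$ is finite. For $p=(z_p,y_p)\in\mathcal Z$, let $e_p\ge2$ be the multiplicity of $y_p$ as a root of $\Phi(z_p,Y)$, and let
$$
\mathfrak a_p=\big(Z-z_p,\ (Y-y_p)^{e_p-1}\big)\supset(\Phi,\Phi_Y).
$$
The following proof is a two-variable form of the Vandermonde argument in \cite{Mah}.

\begin{lemma}\label{lem:interp}
Assume (\ref{eq:hyp}). Then $\mathcal Z$ has at most $4dm$ points. For every $p_1\in\mathcal Z$ there is $g\in\C[Z,Y]$ with $\deg_Zg\le4d$, $\deg_Yg\le2m$ and $\|g\|\le\e^{O(dmT)}$, such that $g-1\in\mathfrak a_{p_1}$ and $g\in\mathfrak a_p$ for all $p\in\mathcal Z\setminus\{p_1\}$.
\end{lemma}

\begin{proof}{Proof:}
Let $d_1=\deg_Z\Phi$. If $d_1=0$ then $\mathcal Z$ is empty, so we assume $d_1\ge1$. We view $\Phi$ and $\Phi_Y$ as sections of $\mathcal O(d_1,m)$ and $\mathcal O(d_1,m-1)$ on $\mathbb P^1\times\mathbb P^1$. They have no common component, so they define a finite scheme of length $d_1(2m-1)$. It follows that
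$$
t:=\sum_{p\in\mathcal Z}(e_p-1)\le4dm.
$$
After twisting by $\mathcal O(4d,2m)$, the Koszul resolution of the ideal sheaf of this scheme consists of line bundles of non-negative bidegree, which have no higher cohomology. Hence the twisted ideal sheaf has no $H^1$. So the polynomials of bidegree at most $(4d,2m)$ map onto $\bigoplus_p\C[Z,Y]/\mathfrak a_p$.

The matrix of this map has rows indexed by the pairs $(p,j)$ with $0\le j\le e_p-2$, columns indexed by the monomials $Z^\alpha Y^\beta$, and entries $\binom\beta jz_p^\alpha y_p^{\beta-j}$. The entries in the row $(p,j)$ are bounded by
$$
\omega_p=4^m\max\{1,|z_p|\}^{4d}\max\{1,|y_p|\}^{2m}.
$$
We choose a $t\times t$ submatrix with determinant $\mathcal D\ne0$.

Consider the non-zero resultants
$$
R_1=\Res_Y(\Phi,\Phi_Y)\in\Z[\ii][Z],\qquad R_2=\Res_Z(\Phi,\Phi_Y)\in\Z[\ii][Y],
$$
with leading coefficients $\gamma_1$ and $\gamma_2$. We have $\log\|R_1\|=O(mT)$ and $\log\|R_2\|=O(dT)$. The intersection multiplicity of $\Phi$ and $\Phi_Y$ at $p$ is at least $e_p-1$. Therefore $\prod_p(Z-z_p)^{e_p-1}$ divides $R_1$, and $\prod_p(Y-y_p)^{e_p-1}$ divides $R_2$. With $\gamma=\gamma_1^{4d}\gamma_2^{2m}$, this gives
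\begin{equation}\label{eq:rows}
|\gamma|\prod_p\omega_p^{e_p-1}\le4^{mt}\mu(R_1)^{4d}\mu(R_2)^{2m}\le\e^{O(dmT)}.
\end{equation}

If a polynomial has algebraic integers as coefficients, then its leading coefficient times the product of any subfamily of its roots is an algebraic integer. Expanding the determinant, we deduce that $\gamma\mathcal D$ is an algebraic integer. The Galois group over $\Q(\ii)$ permutes the rows, so $(\gamma\mathcal D)^2\in\Z[\ii]$ and $|\gamma\mathcal D|\ge1$.

Finally, we solve the interpolation problem with the chosen columns. The right hand side has entries $0$ and $1$. By Cramer's rule and (\ref{eq:rows}), every coefficient of the solution is bounded by
$$
\frac{t!}{|\mathcal D|}\prod_p\omega_p^{e_p-1}\le t!\,|\gamma|\prod_p\omega_p^{e_p-1}\le\e^{O(dmT)}.
$$
\end{proof}

\begin{lemma}\label{lem:radius}
Assume (\ref{eq:hyp}), and let $F$ be a non-negative associate of $\Phi$ in $\C[Z^{\pm1},Y]$. Then $F$ has a splitting radius $\delta\ge\e^{-O(dmT)}$.
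\end{lemma}

\begin{proof}{Proof:}
Fix $\theta_0\in\R$ and let $z_0=\e^{\ii\theta_0}$. We first find a circle in the $Y$-plane which the roots do not cross for $\theta$ near $\theta_0$.

Write $\Phi=\sum_j\Phi_j(Z)Y^j$. The $\Phi_j$ have no common zero, so $\sum_jv_j\Phi_j=1$ for some $v_j\in\C[Z]$ of degree less than $2d$. This is a solvable system of at most $4d$ linear equations over $\Z[\ii]$. By Cramer's rule it has a solution with $\sum_j\|v_j\|\le\e^{O(dT)}$. Hence $\|\Phi(z_0,Y)\|\ge\e^{-O(dT)}$.

Let $\Phi(z_0,Y)=\gamma\prod_j(Y-y_j)$ and $\psi(s)=\gamma\prod_j(s-|y_j|)$. These two polynomials have the same Mahler measure. By the Bernstein--Walsh inequality,
$$
\mu(\psi)\le\max_{|s|=1}|\psi(s)|\le11^m\max_{s\in[1,2]}|\psi(s)|.
$$
So there is $s\in[1,2]$ such that $|\Phi(z_0,y)|\ge|\psi(s)|\ge\e^{-O(dT)}$ whenever $|y|=s$. The derivative of $\Phi(\e^{\ii\theta},y)$ in $\theta$ is bounded by $\e^{O(T)}$ for $|{\rm Im}\,\theta|\le1$ and $|y|\le2$. Thus there is a disc $D_0$ centered at $\theta_0$, with radius $\e^{-O(dT)}\le\rho_0\le1$, such that
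\begin{equation}\label{eq:circle}
\Phi(\e^{\ii\theta},y)\ne0\qquad\hbox{for }\theta\in D_0,\ |y|=s.
\end{equation}

Now let $D$ be the disc with center $\theta_0$ and radius $\rho\le\rho_0/4$, and suppose that $\Gamma_D$ has an invariant component $\Gamma$. It is enough to prove $\rho\ge\e^{-O(dmT)}$.

Let $\Gamma_0$ be the component of $\Gamma_{D_0}$ containing $\Gamma$. By (\ref{eq:circle}), either $|y|<s$ on $\Gamma_0$ or $|y|>s$ on $\Gamma_0$. In the second case we replace $y$ by $1/y$ and $\Phi$ by $Y^m\Phi(Z,1/Y)$. This preserves (\ref{eq:hyp}), since $Y$ cannot divide the non-negative squarefree polynomial $F$. So we may assume that $y$ is holomorphic and bounded by $2$ on $\widehat\Gamma_0$.

Let $q\in\widehat\Gamma_0$ be a ramification point of $\theta$, of index $e\ge2$. Then $e$ roots of $\Phi$ converge to $y(q)$, so $p(q)=(\e^{\ii\theta(q)},y(q))$ belongs to $\mathcal Z$ and $e_{p(q)}\ge e$. Since $\e^{\ii\theta}$ is injective on $D_0$, there are at most $4dm$ branch values. By Lemma \ref{lem:two}, there are ramification points $q_1,q_2\in\widehat\Gamma$ with $\theta(q_1)\ne\theta(q_2)$. We take $g$ from Lemma \ref{lem:interp} for $p_1=p(q_1)$, and define on $\widehat\Gamma_0$ the holomorphic function
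$$
u=(3g^2-2g^3)(\e^{\ii\theta},y).
$$
Then $u(q_1)=1$, $u(q_2)=0$ and $|u|\le\e^{O(dmT)}$.

The key point is that \emph{$du/d\theta$ has no poles on $\widehat\Gamma_0$}. Indeed, let $q$ be a ramification point of index $e$, and let $p=p(q)$. We have
$$
3g^2-2g^3=g^2(3-2g)=1-(g-1)^2(2g+1).
$$
So this polynomial is constant modulo $\big(Z-z_p,(Y-y_p)^{2e_p-2}\big)$. Both generators vanish to order at least $e$ at $q$, because $2e_p-2\ge e_p\ge e$. Hence $du$ vanishes at $q$ to order at least $e-1$, which is the order of $d\theta$.

We can choose $\rho_1\in[\rho_0/4,\rho_0/2]$ so that the circle $|\theta-\theta_0|=\rho_1$ is at distance at least $\rho_0/(40dm)$ from all the branch values. Over this circle, Cauchy's estimate gives
$$
\Big|\frac{du}{d\theta}\Big|\le\frac{40dm}{\rho_0}\sup|u|\le\e^{O(dmT)}.
$$
By the maximum principle, the same bound holds on $\widehat\Gamma$.

It remains to join $q_1$ and $q_2$ by a short path. Choose a general point $\theta'\in D$ and join it by segments to the branch values of $\widehat\Gamma\to D$. The loops which follow these segments and turn around their ends generate the monodromy group, which is transitive. So the preimage of the union of the segments is a connected graph in $\widehat\Gamma$. This graph contains $q_1$ and $q_2$, and each of its edges ends at one of the at most $m$ points over $\theta'$. Thus $q_1$ and $q_2$ are joined by at most $2m$ edges, each of which projects onto a segment of length at most $2\rho$. Integrating along this path, we obtain
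$$
1=|u(q_1)-u(q_2)|\le4m\rho\,\e^{O(dmT)},
$$
as required.
\end{proof}

Putting these results together, we get the bound on the cylinder over the circle.

\begin{proposition}\label{prop:circle}
Let $d,m\ge1$ and $T\ge d+m$. Let $F\in\Z[\ii][Z^{\pm1},Y]$ be non-negative, with $\deg_\theta F\le d$, $\deg_YF\le m$ and $\|F\|\le\e^T$. Then $F=\sum_jH_jH_j^*$ with $H_j\in\C[Z,Y]$, $\deg_YH_j\le m/2$ and $\deg_ZH_j\le\e^{O(dmT)}$.
\end{proposition}

\begin{proof}{Proof:}
We may assume $F\ne0$. Take $K$, $F_0$ and $\Phi$ from Lemma \ref{lem:reduce}. If $\deg_YF_0=0$, then $F_0$ is a positive constant and we are done. Otherwise $\deg_YF_0\ge2$, and Remark \ref{rem:Mahler} gives
$$
\|\Phi\|\le2^{2d+m}\mu(\Phi)\le2^{2d+m}\|F\|\le\e^{3T}.
$$
By Lemma \ref{lem:radius}, $F_0$ has a splitting radius $\delta\ge\e^{-O(dmT)}$. The number $\kappa$ does not change under multiplication by a unit, and $\Res_Y(\Phi,\Phi_Y)$ has norm at least $1$. So $\log\kappa=O(mT)$ for $F_0$. We apply Proposition \ref{prop:main} to $F_0$ and multiply the resulting polynomials by $K$.
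\end{proof}

\begin{proof}{Proof of Theorem \ref{thm:main}:}
The Laurent polynomial $F=2^df(\cos\theta,Y)$ is non-negative, has integer coefficients and satisfies $\|F\|\le2^d\|f\|$. We apply Proposition \ref{prop:circle} with $T=O(\tau+d+m)$. For real $\theta$ and $Y$, the real and imaginary parts of each $H_j$ have the form
$$
p(\cos\theta,Y)+q(\cos\theta,Y)\sin\theta,
$$
with $p,q\in\R[X,Y]$ of degree at most $m/2$ in $Y$ and at most $\e^{O(dmT)}$ in $X$. Averaging the identity $F=\sum_j|H_j|^2$ over $\theta$ and $-\theta$ removes the mixed terms and leaves
$$
2^df=\sum p^2+(1-X^2)\sum q^2.
$$
This holds on the strip, and hence in $\R[X,Y]$.
\end{proof}

\begin{proof}{Proof of Corollary \ref{cor:compact}:}
For the first statement, we apply Proposition \ref{prop:circle} to
$$
F=(1+Y^2)^d\,f\Big(Z,\frac{Y-\ii}{Y+\ii}\Big),
$$
which has coefficients in $\Z[\ii]$, degree at most $2d$ in $Y$ and norm at most $4^d\|f\|$. Each $K_j=H_j/(Y+\ii)^d$ is a polynomial in $Z$ and $W=(Y-\ii)/(Y+\ii)$, of degree at most $d$ in $W$.

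For the second statement, we apply the first one to $2^df(\cos\theta,\cos\varphi)$ and average over the signs of $\theta$ and $\varphi$, as in the previous proof.

For the third statement, put $X_1=\cos\theta$ and $X_2+\ii X_3=\e^{\ii\varphi}\sin\theta$. The first statement gives $4^df=\sum_j|K_j(\e^{\ii\theta},\e^{\ii\varphi})|^2$. Since $\deg_WK_j\le d$, we can write
$$
K_j\sin^d\theta=A_j+B_j\sin\theta
$$
with $A_j,B_j\in\C[X_1,X_2,X_3]$ of degree at most $\deg_ZK_j+d$. The map $(\theta,\varphi)\mapsto(-\theta,\varphi+\pi)$ fixes $X_1,X_2,X_3$ and changes the sign of $\sin\theta$. Averaging over it, on the sphere we get
$$
4^d(1-X_1^2)^df=\sum_j|A_j|^2+(X_2^2+X_3^2)\sum_j|B_j|^2.
$$
The same argument applies to $X_2$ and $X_3$. On the sphere, each $1-X_l^2$ is a sum of squares and
$$
1=\Big(\frac12\sum_{1\le l\le3}(1-X_l^2)\Big)^{3d}.
$$
Every term in the expansion of this power is a sum of squares times some $(1-X_l^2)^d$. Multiplying by $f$ gives the representation.

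For the last statement, we regard $f(X_1,X_2)$ as a polynomial on the sphere. In the representation just obtained, we average over the sign of $X_3$ and replace $X_3^2$ by $1-X_1^2-X_2^2$.
\end{proof}

\begin{remark}\label{rem:delta}
The factor $1/\delta$ in Proposition \ref{prop:main} cannot be replaced by $1/\delta^\alpha$ with $\alpha<1$. Take $f=\Mo(X/\varepsilon,Y/\varepsilon,1)$ with $\varepsilon=2^{-t}$ small, and $F=f(\cos\theta,Y)$. Since
$$
(x^4-3x^2)^2-4x^2=x^2(x^2-1)^2(x^2-4),
$$
the zeros of $\Delta$ are given by $\cos\theta\in\{0,\pm\varepsilon,\pm2\varepsilon\}$. By Lemma \ref{lem:two}, $\delta=\varepsilon/2$ is a splitting radius. Also $\log\kappa=O(t)$, so Proposition \ref{prop:main} gives degree $O(\varepsilon^{-1}\log(1/\varepsilon))$.

Conversely, a representation of $F$ yields one of $f$ on the strip, as in the proof of Theorem \ref{thm:main}. We repeat the argument of Example \ref{ex:lower} with the Taylor polynomial of order $k-1$ of $P(\varepsilon x,\varepsilon y)$. By (\ref{eq:Bernstein}), $(N\varepsilon)^k\varepsilon^{-3}$ is bounded below by a positive constant depending only on $k$. So $N\ge c'_k\,\varepsilon^{-1+3/k}$ for every $k\ge4$.
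\end{remark}

\end{document}
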